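# Quantum Bott–Samelson charts and a closed Levendorskii–Soibelman formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek and Lu showed that each of the $2^n$ standard charts of a finite-type Bott–Samelson variety is an explicit iterated Poisson Ore extension over $\mathbb Z$. We quantize all these charts, together with the changes of coordinates, over $\mathbb Z[q^{\pm1}]$ and in every symmetrizable Kac–Moody type. We give a closed formula for all structure constants of the resulting iterated Ore extensions. As a special case we obtain the coefficients of the Levendorskii–Soibelman straightening law for an arbitrary reduced word, answering a question of Elek and Lu.

## 1. Introduction

The Bott–Samelson variety $Z_{\mathbf i}$ of a word $\mathbf i$ of length $n$ has a chart $\mathcal O^\gamma\cong\mathbb C^n$ for each subexpression $\gamma$. In finite type, Elek and Lu [EL, Theorems 4.14, 5.12, 5.20] computed the standard Poisson structure $\pi_n$ in every chart. They proved that it is an iterated $T$-Poisson Ore extension defined over $\mathbb Z$. In [EL, §1.4] they asked for a quantization of their formula that makes the Levendorskii–Soibelman (LS) law [LS] explicit.

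The strongest related results I know are the following.

* For the *full* subexpression, Lu and Matviichuk [LM] extend the Poisson structure to all symmetrizable Cartan matrices.
* Mi [Mi] quantizes symmetric integral Poisson CGL extensions recursively, over $\mathbf k[q^{\pm1}]$ with $\operatorname{char}\mathbf k=0$. This covers the full chart. It does not cover general charts, whose derivations need not be locally nilpotent.
* Kashiwara, Kim, Oh and Park [KKOP] attach an algebra with a PBW basis and relations of LS shape to every positive braid word in symmetrizable type. The coefficients of these relations are not computed. Explicit coefficients are known in special cases, such as rank two [DP] and certain words of type $A$ [Li].
* Cheah [Ch] constructs Poisson-compatible cluster structures on all charts, in the classical finite-type setting.

Thus the existence of a quantum full chart is known. To my knowledge, the following results of this paper are new:

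1. an integral quantization of **every** chart and of the changes of coordinates, in every symmetrizable type (Theorem 1);
2. a closed formula for **all** structure constants in every chart (Theorem 2);
3. a closed LS formula for arbitrary words, new already for reduced words of finite type (Theorem 3).

The charts are glued birationally, inside one skew field. The formulas are finite signed sums of products of Gaussian binomials, and their only input is the Cartan matrix with its symmetrization. Section 7 shows that a single product cannot suffice.

## 2. Statements

Let $(C_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with root lattice $Q$. Fix a symmetric form with $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$ and
$$C_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i).$$
Put $\mathbb A=\mathbb Z[q^{\pm1}]$, $\mathbb K=\mathbb Q(q)$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. For $M\in\mathbb Z$ and $c\in\mathbb N=\mathbb Z_{\ge0}$ put
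$$[M]_i=\frac{q_i^M-q_i^{-M}}{q_i-q_i^{-1}},\qquad {M\brack c}_i=\frac{[M]_i[M-1]_i\cdots[M-c+1]_i}{[c]_i!}\in\mathbb A .$$

A **$B$-algebra** is a $Q$-graded $\mathbb K$-algebra with linear operators $e_j$ ($j\in I$) of degree $-\alpha_j$ such that
$$e_j(ab)=e_j(a)b+\sigma_j(a)e_j(b),\qquad \sum_{c+d=1-C_{ij}}(-1)^de_i^{(d)}e_je_i^{(c)}=0\quad(i\ne j).$$
Here $|a|$ denotes the degree, $\sigma_j(a)=q^{(\alpha_j,|a|)}a$, and $e_j^{(c)}=e_j^c/[c]_j!$.

Fix any word $\mathbf i=(i_1,\dots,i_n)$ and any $\gamma=(\gamma_1,\dots,\gamma_n)$ with $\gamma_k\in\{1,s_{i_k}\}$. Put $\gamma^k=\gamma_1\cdots\gamma_k$ and $S=\{k:\gamma_k\neq1\}$. We call $\gamma$ *full* if $S=\{1,\dots,n\}$.

**Theorem 1.** There are a $B$-algebra $L$, depending only on $\mathbf i$, and elements $z_k=z_k^\gamma\in L$ of degree $-\gamma^k\alpha_{i_k}$, with the following properties. Let $A^\gamma$ be the $\mathbb A$-algebra generated by $z_1,\dots,z_n$.

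**(a)** $A^\gamma$ is an iterated Ore extension $\mathbb A[z_n][z_{n-1};\tau_{n-1},D_{n-1}]\cdots[z_1;\tau_1,D_1]$, stable under all $e_j^{(c)}$. For $k<l$,
$$z_kz_l=q^{(\gamma^{k-1}\alpha_{i_k},\,\gamma^l\alpha_{i_l})}z_lz_k+D_k(z_l).\tag{1}$$
The element $D_k(z_l)$ is a polynomial in $z_{k+1},\dots,z_l$. It vanishes if $k\notin S$, and it does not involve $z_l$ if $\gamma$ is full.

**(b)** The inclusions in $L$ identify the skew fields of fractions of all $2^n$ algebras $A^\gamma$.

**(c)** At $q=1$ the elements $z_k^\gamma$ specialize, simultaneously for all $\gamma$, to the coordinates of the charts $\mathcal O^\gamma$, viewed as rational functions on $Z_{\mathbf i}$. The brackets $\frac{ab-ba}{q-1}\big|_{q=1}$ glue to a Poisson structure on $Z_{\mathbf i}$. In finite type it is $\pi_n$.

To state the multiplication formula, for $\mathbf p\in\mathbb N^n$ put
$$m_k(\mathbf p)=-\sum_{l>k}p_l\langle\alpha_{i_k}^\vee,\gamma_{k+1}\cdots\gamma_l\alpha_{i_l}\rangle,$$
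$$z^{[\mathbf p]}=\prod_{k\in S}q_{i_k}^{\,p_km_k(\mathbf p)-p_k(p_k-1)/2}\prod_{k\notin S}q_{i_k}^{-p_k(p_k+1)/2}\;\cdot z_n^{p_n}\cdots z_1^{p_1}.$$

Fix $i_0\in I$, $a_0\in\mathbb N$ and $\mathbf p,\mathbf r\in\mathbb N^n$. A **pattern** is a triangular array $a_{k,l}\in\mathbb N$, with rows $0\le k\le n$ and columns $-k\le l\le k$, such that:

* **(P1)** $a_{0,0}=a_0$, and row $n$ is zero.
* **(P2)** For $|l|<k$, the number $\delta_{k,l}=a_{k-1,l}-a_{k,l}$ is nonnegative, and it is zero unless $i_{|l|}=i_k$.
* **(P3)** $a_{k,-k}=a_{k,k}=0$ if $k\ge1$ and $k\notin S$.

For $k\ge1$ and $-k<l\le k$ set
$$h_{k,l}=h_k^0-\sum_{-k<l'<l}\bigl(C_{i_k,i_{|l'|}}\,a_{k,l'}+\delta_{k,l'}\bigr),\qquad h_k^0=\begin{cases}r_k-a_{k,-k},&k\in S,\\ m_k(\mathbf r)-r_k,&k\notin S.\end{cases}$$
The **type** $\mathbf t\in\mathbb Z^n$ of the pattern is given by
$$t_k=\begin{cases}p_k+h_{k,k}-a_{k,k},&k\in S,\\ p_k+r_k+\sum_{|l|<k}\delta_{k,l},&k\notin S.\end{cases}$$
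The **weight** of row $k$ is
$$w_k=\prod_{|l|<k}{h_{k,l}-a_{k,l}\brack\delta_{k,l}}_{i_k}\cdot\begin{cases}(-1)^{a_{k,k}}\,q_{i_k}^{\,r_ka_{k,-k}+(t_k+1)a_{k,k}+p_kh_{k,k}+(p_k-t_k)m_k(\mathbf p)},&k\in S,\\ q_{i_k}^{-p_kh_{k,k}},&k\notin S.\end{cases}$$
There are finitely many patterns of each type. Indeed, row $k-1$ bounds the interior entries of row $k$, and then $t_k$ determines $a_{k,-k}+a_{k,k}$.

**Theorem 2.** In $A^\gamma$,
$$z^{[\mathbf p]}\cdot e_{i_0}^{(a_0)}\bigl(z^{[\mathbf r]}\bigr)=\sum_{\mathbf t\in\mathbb N^n}\Bigl(\sum_{\text{patterns of type }\mathbf t}w_1\cdots w_n\Bigr)z^{[\mathbf t]}.$$
In particular, the case $a_0=0$ gives the whole multiplication table of $A^\gamma$.

Let $T_i=T'_{i,-1}$ be Lusztig's automorphisms of $U_q(\mathfrak g)$ [Lu, 37.1.3].

**Theorem 3.** Let $\gamma$ be full.

**(a)** If $\mathbf i$ is a reduced word for $w$, then
$$z_k\mapsto(1-q_{i_k}^{-2})\,T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$$
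defines an isomorphism from $\mathbb K\otimes A^\gamma$ onto the quantum Schubert cell $U^+[w]$.

**(b)** For any word, the relation between two generators depends only on the segment of the word that they bound. Relabel that segment as $(i_0,\dots,i_n)$, and put $\beta_k=s_{i_0}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then
$$z_0z_n-q^{-(\beta_0,\beta_n)}z_nz_0=-(q_{i_0}-q_{i_0}^{-1})\sum_{\mathbf t\in\mathbb N^{n-1}}c(\mathbf t)\,z^{[\mathbf t]},$$
where $z^{[\mathbf t]}$ is the normalized monomial in $z_1,\dots,z_{n-1}$ and
$$c(\mathbf t)=\sum_{(a_{k,l})}\ \prod_{k=1}^{n-1}\Bigl(\bigl(-q_{i_k}^{\,t_k+1}\bigr)^{a_{k,k}}\prod_{|l|<k}{h_{k,l}-a_{k,l}\brack\delta_{k,l}}_{i_k}\Bigr).\tag{2}$$
Here $h_k^0=-a_{k,-k}$. The sum runs over arrays with rows $0,\dots,n-1$ that satisfy (P2) and whose row degrees $\rho_k=\sum_la_{k,l}\alpha_{i_{|l|}}$ satisfy
$$\rho_0=\alpha_{i_0},\qquad\rho_k=s_{i_k}\rho_{k-1}-t_k\alpha_{i_k},\qquad\rho_{n-1}=\alpha_{i_n}.\tag{3}$$

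The recursion (3) is the one that indexes the classical formula [EL, Theorem 1.1].

## 3. One quantum $\mathbb P^1$-extension

Fix a $B$-algebra $R$ and $i\in I$. Write $v=q_i$, drop the index $i$ from $q$-numbers, and put $m(a)=\langle\alpha_i^\vee,|a|\rangle$. Elements denoted $a,b$ are homogeneous.

We use the $q$-binomial theorem and the $q$-Vandermonde identity [Lu, §1.3] in the following forms. For $s\ge1$,
$$\sum_{d=0}^s(-1)^dv^{\pm d(s-1)}{s\brack d}=0,\qquad\sum_{c+d=s}(-1)^d{M\brack c}{M+d-1\brack d}=0.\tag{4}$$
The second sum equals $\sum_{c+d=s}{M\brack c}{-M\brack d}$, which is a power of $v$ times ${0\brack s}$.

Let $\widehat R$ be the graded algebra of skew Laurent series in a variable $x$ of degree $\alpha_i$, with $xa=v^{m(a)}ax$. Its elements of degree $\nu$ are the series $\sum_{N\ge N_0}a_Nx^N$ with $a_N\in R_{\nu-N\alpha_i}$. Infinite sums below converge $x$-adically within a fixed degree.

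Put
$$\langle a,N\rangle=v^{-N(N-1)/2}ax^N,$$
and call $N+m(a)$ the **height** of this expression. If $\langle b,N\rangle$ has height $h$, then
$$\langle a,N'\rangle\langle b,N\rangle=v^{N'h}\langle ab,N+N'\rangle.\tag{5}$$
Define continuous operators on $\widehat R$ by
$$e_j\langle b,N\rangle=\langle e_jb,N\rangle\quad(j\ne i),\qquad e_i\langle b,N\rangle=\langle e_ib,N\rangle+[h]\langle b,N-1\rangle.\tag{6}$$

**Lemma 4.** $\widehat R$ is a $B$-algebra, and
$$e_i^{(p)}\langle b,N\rangle=\sum_{p'=0}^p{h-p'\brack p-p'}\bigl\langle e_i^{(p')}b,\,N-p+p'\bigr\rangle.\tag{7}$$
The term with index $p'$ has height $h-p-p'$.

*Proof.* By (5), the map $\langle b,N\rangle\mapsto\langle e_jb,N\rangle$ is a $\sigma_j$-derivation for every $j$. Also by (5), the additional term in $e_i$ is the inner $\sigma_i$-derivation
$$f\mapsto\frac{x^{-1}f-\sigma_i(f)x^{-1}}{1-v^2}.$$
This proves the Leibniz rule.

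Formula (7) follows by induction on $p$. With $M=h-p'$ and $t=p+1-p'$, the induction step reduces to the identity
$$[p'][M+1]+[t][M+1-t-p']=[t+p'][M+1-t].$$

Serre relations not involving $i$ hold coefficientwise. Let $j\ne i$, and apply the two remaining Serre operators to $\langle b,N\rangle$.

For the operator that is linear in $e_i$, put $s=1-C_{ji}$. After using the Serre relation in $R$, we are left with
$$\sum_{c+d=s}(-1)^d[h-cC_{ij}]\,\langle e_j^{(d)}e_j^{(c)}b,N-1\rangle .$$
Since $v^{-C_{ij}}=q_j^{s-1}$, this vanishes by the first identity in (4), applied with $q_j$.

For the operator that is linear in $e_j$, use (7). Put $s=1-C_{ij}-c'-d'$ and $M=h-c'$. The coefficient of $\langle e_i^{(d')}e_je_i^{(c')}b,N-s\rangle$ is
$$(-1)^{d'}\sum_{c+d=s}(-1)^d{M\brack c}{M+d-1\brack d}.$$
It vanishes for $s>0$ by (4). The terms with $s=0$ add up to the Serre relation in $R$. ∎

Now define
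$$\theta(a)=\sum_{c\ge0}\langle e_i^{(c)}a,\,c-m(a)\rangle .$$
This element has degree $s_i|a|$. The map $\theta$ is a variant of Cauchon's deleting-derivations map [Ca], run in the opposite direction and twisted by a power of $x$. Working with series removes the need for local nilpotence.

For $p\in\mathbb Z$ put $\theta_p(a)=v^{pm(a)}\theta(a)\langle1,p\rangle$. By (5),
$$\theta_p(a)=\sum_{c\ge0}v^{pc}\langle e_i^{(c)}a,\,c+p-m(a)\rangle,\tag{8}$$
and the $c$-th term has height $p-c$.

If $\theta_p(a)$ has degree $\nu$, its lowest term is a unit times $ax^{\langle\alpha_i^\vee,\nu\rangle-p}$. Hence, in a fixed degree, sums $\sum_{p\le p_0}\theta_p(a_p)$ converge and **determine their coefficients $a_p$ uniquely**.

**Lemma 5.** The map $\theta$ is an injective algebra homomorphism with image $\ker e_i$. For $\langle b,N\rangle$ of height $h$,
$$\langle b,N\rangle=\sum_{d\ge0}(-1)^dv^{d(h-d+1)}\,\theta_{h-d}(e_i^{(d)}b).\tag{9}$$
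Moreover,
$$x\,\theta(a)=v^{m(a)}\theta(a)\,x-(v-v^{-1})\,\theta(e_ia).\tag{10}$$
Finally, for $j\ne i$ and $g=-C_{ij}$,
$$e_j\theta(a)=\sum_{s=0}^g\theta_{g-s}(G_sa),\qquad G_s=\sum_{c+d=s}(-1)^dv^{d(g-s+1)}e_i^{(d)}e_je_i^{(c)}.\tag{11}$$

*Proof.* Let $f=\sum\langle a_N,N\rangle$ have degree $\nu$, and put $M=\langle\alpha_i^\vee,\nu\rangle$. By (6), $e_if=0$ if and only if
$$e_ia_{N-1}=[N-M]\,a_N\quad\text{for all }N.$$
This says that $a_N=0$ for $N<M$ and $a_{M+c}=e_i^{(c)}a_M$, that is, $f=\theta(a_M)$. So $\theta$ is a bijection onto $\ker e_i$, which is a subalgebra. By (5),
$$\langle a,-m(a)\rangle\langle b,-m(b)\rangle=\langle ab,-m(a)-m(b)\rangle.$$
Therefore $\theta(a)\theta(b)=\theta(ab)$.

Expand the right side of (9) using (8). The coefficient of $\langle e_i^{(s)}b,N+s\rangle$ is
$$v^{hs}\sum_d(-1)^dv^{-d(s-1)}{s\brack d}.$$
By (4) this is $1$ for $s=0$ and $0$ otherwise, which proves (9).

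By (5) and (8),
$$x\theta(a)-\theta_1(a)=\sum_c(v^{-c}-v^c)\langle e_i^{(c)}a,c+1-m(a)\rangle=-(v-v^{-1})\theta(e_ia).$$
This is (10).

Finally, $e_j\theta(a)=\sum_c\langle e_je_i^{(c)}a,c-m(a)\rangle$, and the $c$-th term has height $g-c$. Applying (9) gives $\sum_{s\ge0}\theta_{g-s}(G_sa)$. The Serre relation says that $G_{g+1}=0$. Comparing coefficients gives
$$[s+1]G_{s+1}=G_se_i-v^{g-2s}e_iG_s.$$
So $G_s=0$ for all $s>g$, which proves (11). ∎

Define the two charts
$$R^-=\bigoplus_{p\ge0}Rx^{-p},\qquad R^+=\bigoplus_{p\ge0}\theta(R)x^p .$$
Both are Ore extensions of $R$; for $R^+$ this follows from (10). Both are $B$-subalgebras of $\widehat R$. For $R^-$ this follows from (6). For $R^+$ it follows from (11), $e_i\theta=0$ and $e_j(x)=\delta_{ij}$. All these constructions are compatible with inclusions of $B$-algebras.

## 4. The construction, and the proof of Theorem 2

Let $L_{n+1}=A_{n+1}=\mathbb K$, in degree $0$ and with all $e_j=0$. For $k=n,\dots,1$, apply Section 3 with $i=i_k$ and a new variable $x_k$, and set $L_k=\widehat{L_{k+1}}$. Make the following definitions.

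| | $k\in S$ | $k\notin S$ |
|---|---|---|
| subalgebra $A_k\subset L_k$ | $A_{k+1}^+$ | $A_{k+1}^-$ |
| embedding $\varphi_k:L_{k+1}\to L_k$ | $\theta$ | inclusion |
| map $J_t:L_{k+1}\to L_k$ | $\theta_t$ | $b\mapsto\langle b,-t\rangle$ |
| generator $z_k$ | $\varphi_1\cdots\varphi_{k-1}(x_k)$ | $\varphi_1\cdots\varphi_{k-1}(x_k^{-1})$ |

Put $L=L_1$. It does not depend on $\gamma$, and $z_k$ has degree $-\gamma^k\alpha_{i_k}$.

Define $b_{n+1}(\mathbf p)=1$ and $b_k(\mathbf p)=J_{p_k}(b_{k+1}(\mathbf p))$. As $(p_k,\dots,p_n)$ varies, the $b_k(\mathbf p)$ form a $\mathbb K$-basis of $A_k$. We have $\langle\alpha_{i_k}^\vee,|b_{k+1}(\mathbf p)|\rangle=m_k(\mathbf p)$, and therefore $b_1(\mathbf p)=z^{[\mathbf p]}$.

*Proof of Theorem 2.* To a row $\mathbf a_k=(a_{k,l})_l$ attach the operator
$$W(\mathbf a_k)=e_{i_k}^{(a_{k,k})}\cdots e_{i_1}^{(a_{k,1})}\,e_{i_0}^{(a_{k,0})}\,e_{i_1}^{(a_{k,-1})}\cdots e_{i_k}^{(a_{k,-k})}.$$
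We claim that for every row $\mathbf a_{k-1}$,
$$b_k(\mathbf p)\cdot W(\mathbf a_{k-1})b_k(\mathbf r)=\sum_{\mathbf a_k}w_k\,J_{t_k}\bigl(b_{k+1}(\mathbf p)\cdot W(\mathbf a_k)b_{k+1}(\mathbf r)\bigr),\tag{12}$$
where $\mathbf a_k$ runs over the rows allowed by (P2) and (P3). Put $i=i_k$ and $v=q_i$. We compute the left side in three steps.

*Step 1: expand $b_k(\mathbf r)$.* If $k\notin S$, it is a single term $\langle\cdot,\cdot\rangle$ of height $h_k^0$. If $k\in S$, use (8) and call the summation index $a_{k,-k}$. The corresponding term has height $h_k^0$ and coefficient $v^{r_ka_{k,-k}}$.

*Step 2: apply the factors of $W(\mathbf a_{k-1})$*, in order of increasing $l$. Suppose the current term has height $h_{k,l}$. By (6) and (7), the factor $e_{i_{|l|}}^{(a_{k-1,l})}$ produces a sum over the values $a_{k,l}$ allowed by (P2). In each summand:

* the first entry of $\langle\cdot,\cdot\rangle$ is acted on by $e_{i_{|l|}}^{(a_{k,l})}$;
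* the second entry drops by $\delta_{k,l}$;
* the coefficient is multiplied by ${h_{k,l}-a_{k,l}\brack\delta_{k,l}}$;
* the height becomes $h_{k,l+1}$.

We end with terms $\langle b,N\rangle$ of height $H=h_{k,k}$.

*Step 3: multiply on the left by $b_k(\mathbf p)$.* Write $a=b_{k+1}(\mathbf p)$ and $p=p_k$. If $k\notin S$, then (5) gives $v^{-pH}\langle ab,N-p\rangle$, and $N-p=-t_k$. If $k\in S$, then (5), (9) and the identity $\theta(a)\theta_t(b')=v^{-tm(a)}\theta_t(ab')$ give
$$\theta_p(a)\langle b,N\rangle=v^{pm(a)+pH}\theta(a)\langle b,N+p\rangle=\sum_{d\ge0}(-1)^dv^{\,pH+d(t+1)+(p-t)m(a)}\,\theta_t(a\cdot e_i^{(d)}b),$$
where $t=p+H-d$. Setting $a_{k,k}=d$ proves (12).

If $k\notin S$, the sum in (12) is finite. If $k\in S$, then $t_k$ is bounded above and takes each value finitely often, so the sum converges and may be grouped by $t_k$. By uniqueness of coefficients, (12) is the expansion of its left side in $A_k=\bigoplus_{t\ge0}J_t(A_{k+1})$. In particular, each group with $t_k<0$ sums to zero.

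Now extract the coefficient of $z^{[\mathbf t]}$ by applying (12) for $k=1,\dots,n$. At the end, $W(\mathbf a_n)(1)$ equals $1$ if row $n$ is zero, and $0$ otherwise. This gives (P1) and the stated formula. ∎

*Proof of Theorem 3(b).* The inclusion $\mathbb K\subset A_{l+1}$ shows that $z_1,\dots,z_l$ generate the $B$-algebra attached to the first $l$ letters. The embedding $\varphi_1\cdots\varphi_{k-1}$ similarly allows us to delete the first $k-1$ letters. Both remarks hold for every $\gamma$. So the relation between two generators depends only on the segment they bound.

By (10), it remains to compute $e_{i_0}(z_n)$ in the full chart of $(i_1,\dots,i_n)$. Apply (12) for $k=1,\dots,n-1$, with $a_0=1$, $\mathbf p=0$ and $\mathbf r=(0,\dots,0,1)$. The weights become those in (2). We have
$$\rho_k-\rho_{k-1}=\Bigl(a_{k,-k}+a_{k,k}-\sum_l\delta_{k,l}\Bigr)\alpha_{i_k},\qquad\langle\alpha_{i_k}^\vee,\rho_{k-1}\rangle=\sum_{|l|<k}\bigl(C_{i_k,i_{|l|}}a_{k,l}+2\delta_{k,l}\bigr).$$
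Hence the definition of $t_k$ is equivalent to the recursion in (3).

If $\rho_k=0$ and $t_k\ge0$, then $\rho_{k-1}=-t_k\alpha_{i_k}$, which forces $\rho_{k-1}=0$. Since $\rho_0\ne0$, it follows that $\rho_{n-1}\ne0$. Therefore $W(\mathbf a_{n-1})(x_n)$ equals $1$ if $\rho_{n-1}=\alpha_{i_n}$, and $0$ otherwise. ∎

## 5. Proof of Theorem 1

**(a)** Apply Theorem 2 to each tail of the word. It shows that the $\mathbb A$-span of the $b_k(\mathbf p)$ is a ring stable under all divided powers. So the Ore extensions of Section 3 are defined over $\mathbb A$.

Identify $A_{k+1}$ with its image under $\varphi_1\cdots\varphi_k$. By (10) and the relation $xa=v^{m(a)}ax$,
$$(\tau_k,D_k)=\begin{cases}\bigl(\sigma_{i_k},\,-(q_{i_k}-q_{i_k}^{-1})e_{i_k}\bigr),&k\in S,\\ (\sigma_{i_k}^{-1},\,0),&k\notin S,\end{cases}\tag{13}$$
where the operators are those of $A_{k+1}$. This gives (1). The assertions about which variables occur in $D_k(z_l)$ follow from Theorem 3(b) and the first paragraph of its proof.

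**(b)** Every nonzero homogeneous element of $L_k$ is invertible, because by induction its lowest coefficient is. For a graded subalgebra $R\subset L_k$, let $F(R)$ be the smallest graded subalgebra that contains $R$ and is closed under inverting nonzero homogeneous elements.

We show by descending induction that $F(A_k)$ is independent of $\gamma$. Let $R\subset L_{k+1}$ be a $B$-subalgebra. Then $F(R^-)$ is generated, in the above sense, by $F(R)$ and $x_k$. Likewise $F(R^+)$ is generated by $\theta(F(R))$ and $x_k$. So both depend only on $F(R)$. By induction it suffices to prove $F(R^+)=F(R^-)$ when $R$ is the *full* chart of the tail.

In that chart, the proof of Theorem 3(b) shows that $e_{i_k}$ sends each generator to a polynomial in the preceding generators. By the Leibniz rule, the elements killed by a power of $e_{i_k}$ form a subalgebra. Hence $e_{i_k}$ is locally nilpotent on $R$, and the sums (8) and (9) are finite. They give $\theta(R)\subset F(R^-)$ and $R\subset F(R^+)$, as required.

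Finally, $A_1$ is a noetherian graded domain. So any two nonzero homogeneous elements have a nonzero homogeneous common right multiple. It follows that $F(A_1)$ is the localization of $A_1$ at its nonzero homogeneous elements. Thus $\operatorname{Frac}A^\gamma=\operatorname{Frac}F(A_1)$ for every $\gamma$.

**(c)** Let $L_k^{\mathbb A}\subset L_k$ consist of the iterated series with coefficients in $\mathbb A$. By (6) and (7), it is stable under divided powers. Hence $\theta(L_{k+1}^{\mathbb A})\subset L_k^{\mathbb A}$, and every $z_k^\gamma$ lies in $L_1^{\mathbb A}$.

Setting $q=1$ maps $L_k^{\mathbb A}$ to the commutative ring $\bar L_k$ of graded iterated Laurent series over $\mathbb C$. Write $\bar e_j$ and $\bar\theta$ for the operators given by our formulas at $q=1$.

We recall the geometry; see [Ku, Ch. 7] for Kac–Moody type. Put $i=i_1$, and write $Z_{\mathbf i}=P_i\times_BZ'$, where $Z'$ belongs to the tail of the word. Let $u_{\pm j}$ be the simple root subgroups, and let $\dot s_i=u_i(-1)u_{-i}(1)u_i(-1)$. The charts of [EL] are built recursively from the parametrizations
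$$[u_{-i}(y),p]\quad(\gamma_1=1),\qquad[u_i(x)\dot s_i,p]\quad(\gamma_1=s_i),\qquad p\in Z'.$$
A rational function $f$ has degree $\mu$ if $f(tp)=t^\mu f(p)$ for $t$ in the maximal torus. Put $(\xi_jf)(p)=\frac d{dt}\big|_{t=0}f(u_j(t)p)$.

Write a homogeneous rational function in the first parametrization, expand it at $x=1/y=0$, and expand the coefficients recursively. This embeds the ring spanned by homogeneous rational functions in $\bar L_1$. We make two claims about this embedding.

*Claim 1: $\xi_j$ becomes $\bar e_j$.* For $j\ne i$, the groups $u_j$ and $u_{-i}$ commute, so $\xi_j$ acts on coefficients. For $j=i$, use the $SL_2$ identity
$$u_i(t)u_{-i}(y)=u_{-i}\bigl(\tfrac y{1+ty}\bigr)\,u_i(t(1+ty))\,\alpha_i^\vee(1+ty).$$
For $f$ homogeneous on $Z'$, it gives
$$\xi_i(fx^N)=\xi_i(f)x^N+(N+m(f))fx^{N-1}.$$
This is (6) at $q=1$, so the claim follows by induction on $n$.

*Claim 2: the function $f^+:[u_i(x)\dot s_i,p]\mapsto f(p)$ becomes $\bar\theta(f)$.* For $xy=1$ we have $u_{-i}(y)=u_i(x)\dot s_i\,\alpha_i^\vee(y)u_i(x)$. Hence, by Taylor's formula,
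$$f^+([u_{-i}(y),p])=x^{-m(f)}f(u_i(x)p)=\sum_{c\ge0}\frac{(\xi_i^cf)(p)}{c!}\,x^{c-m(f)}.$$
By Claim 1 this is $\bar\theta(f)$.

By Claim 2 and induction, $z_k^\gamma$ specializes to the expansion of the $k$-th coordinate $\bar z_k$ of $\mathcal O^\gamma$. The brackets in all charts come from the commutator of the single ring $L_1^{\mathbb A}$, so they agree on overlaps. By (1), (13) and Claim 1,
$$\{\bar z_k,\bar z_l\}=(\gamma^{k-1}\alpha_{i_k},\gamma^l\alpha_{i_l})\,\bar z_k\bar z_l-\begin{cases}(\alpha_{i_k},\alpha_{i_k})\,\xi_{i_k}(\bar z_l),&k\in S,\\0,&k\notin S,\end{cases}$$
where $\xi_{i_k}$ acts on $Z_{(i_{k+1},\dots,i_n)}$. In finite type this is exactly the formula for $\pi_n$ in [EL, Lemma 3.1]. ∎

**Remark (one-step mutations).** Let $k\in S$, and let $z'_l$ be the generators of the chart obtained by removing $k$ from $S$. Then $z_l'=z_l$ for $l<k$, and $z'_k=z_k^{-1}$. For $l>k$, write (1) as $z_kz_l=v^mz_lz_k+D_k(z_l)$ with $v=q_{i_k}$. Formula (9) with $N=0$ becomes
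$$z'_l=\sum_{d\ge0}\frac{v^{\,d+(m-d)(m-d+1)/2}}{(v-v^{-1})^d\,[d]!}\,D_k^d(z_l)\,z_k^{m-d},$$
where the sum is taken in $L_k$. This change of generators is read off from the Ore presentation, and every chart is reached from the full one in at most $n$ such steps. These are quantum versions, for Bott–Samelson varieties, of the one-step mutations sought in [EL, §1.8].

## 6. Proof of Theorem 3(a)

We use the following facts from [Lu, 1.2.13, 3.1.6, 37.1.3, 38.1.6, 38.2.1, §40.1]. We write $K_i$ for Lusztig's $\tilde K_i$.

* **(L1)** $U^+$ has a nondegenerate symmetric form with $(1,1)=1$ and $(E_j,E_j)=(1-q_j^{-2})^{-1}$. Let $e_j$ and $e_j^*$ be the adjoints of left and right multiplication by $E_j$. Then $e_j$ is a $\sigma_j$-derivation.
* **(L2)** For $a\in U^+$, we have $aF_i-F_ia=q_i^{-1}\bigl(e_i^*(a)K_i-K_i^{-1}e_i(a)\bigr)$.
* **(L3)** $T_iF_i=-E_iK_i$ and $T_iK_i=K_i^{-1}$. For $j\ne i$, we have $T_i^{-1}E_j\in E_i^{(-C_{ij})}E_j+U^+E_i$.
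* **(L4)** $\ker e_i^*=\{a\in U^+:T_ia\in U^+\}$, and $T_i$ maps this subalgebra isometrically onto $\ker e_i$.
* **(L5)** The root vectors $T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ of a reduced word lie in $U^+$.

The Serre relations are invariant up to sign under reversing products. So the $e_j$ make $U^+$ a $B$-algebra. They commute with $e_i^*$, so $R=\ker e_i^*$ is a $B$-subalgebra. Put $v=q_i$ and $X=(1-v^{-2})E_i$, so that $e_iX=1$.

**Lemma 6.** The assignments $\theta(a)\mapsto T_ia$ and $x\mapsto X$ define an isomorphism of $B$-algebras $\Phi:R^+\to U^+$.

*Proof.* For $a\in R$, apply $T_i$ to (L2), move $K_i$ to the right, and cancel it. This gives
$$E_i\,T_i(a)-v^{m(a)}T_i(a)\,E_i=-v\,T_i(e_ia).$$
Multiplying by $1-v^{-2}$ gives relation (10). So $\Phi$ is a graded algebra homomorphism.

The operator $e_i$ is locally nilpotent on $U^+$, and $e_i(bX^p)=v^{p-1}[p]\,\sigma_i(b)X^{p-1}$ for $b\in\ker e_i$. Induction on the order of nilpotence gives $U^+=\bigoplus_p(\ker e_i)X^p$. By (L4), $\Phi$ is bijective.

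Now $\Phi e_j\Phi^{-1}$ and $e_j$ are both $\sigma_j$-derivations of $U^+$ of degree $-\alpha_j$. Both kill $E_l$ for $l\ne j$, so it suffices to compare them on $E_j$. For $j=i$ they agree, since $e_ix=1=e_iX$.

Let $j\ne i$, $g=-C_{ij}$ and $a=T_i^{-1}E_j\in R$. The element $e_je_i^{(c)}a$ lies in $R$ and has degree $(g-c)\alpha_i$. Since $R$ contains no positive power of $E_i$, this element vanishes unless $c=g$. So (11) gives
$$e_j\theta(a)=e_je_i^{(g)}a=(E_i^{(g)}E_j,\,a)=(a,a)=(E_j,E_j)=e_j(E_j).$$
The third equality uses (L3) and $a\perp U^+E_i$. The fourth uses (L4). ∎

We now show by induction on $n$ that the map in Theorem 3(a) is an embedding of $B$-algebras $A_1\to U^+$. The case $n=0$ is trivial.

By induction, $A_2$ embeds in $U^+$, and its generators map to the normalized root vectors of $(i_2,\dots,i_n)$. By (L5), $T_{i_1}$ sends these vectors into $U^+$. By (L4), the image of $A_2$ therefore lies in $R=\ker e_{i_1}^*$. Lemma 6 gives
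$$A_1=A_2^+\hookrightarrow R^+\xrightarrow{\ \sim\ }U^+,$$
with the stated values on generators. The image is the subalgebra generated by the root vectors, which is $U^+[w]$. ∎

## 7. An example

Take type $G_2$ with $q_1=q$, $q_2=q^3$, $C_{12}=-3$ and $C_{21}=-1$. Let $(i_0,\dots,i_4)=(2,1,2,1,2)$. Condition (3) allows two types.

* For $\mathbf t=(0,1,0)$, the nonzero terms of (2) are $-q^3$, $q^3$, $-q[3]_1$ and $q^3+q^{-3}$.
* For $\mathbf t=(1,0,1)$, they are $q^4[3]_1$, $-q^4[3]_1$ and $[3]_1$.

Since $z^{[(1,0,1)]}=q^{-1}z_3z_1$, we obtain
$$z_0z_4-q^3z_4z_0=-(q^3-q^{-3})\Bigl((q^{-3}-q^{-1}-q)\,z_2+q^{-1}[3]_1\,z_3z_1\Bigr).$$
The semiclassical limit is
$$\{z_0,z_4\}=3z_0z_4+6z_2-18z_1z_3.$$
After shifting indices by $2$, this is the bracket $\{z_2,z_6\}$ in [EL, Example 5.22].

The coefficient $q^{-3}-q^{-1}-q$ has zeros off the unit circle, so it is not a monomial times a product of Gaussian binomials. Hence the LS law cannot be obtained by replacing the binomials in the Elek–Lu formula by Gaussian ones and inserting powers of $q$.

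## References

* [Ca] G. Cauchon, *Effacement des dérivations et spectres premiers des algèbres quantiques*, J. Algebra 260 (2003), 476–518.
* [Ch] J. Cheah, *Frayed Demazure weaves for Poisson-compatible cluster structures on Bott–Samelson charts*, arXiv:2606.05823.
* [DP] C. De Concini and C. Procesi, *Quantum groups*, in Lecture Notes in Math. 1565, Springer, 1993.
* [EL] B. Elek and J.-H. Lu, *Bott–Samelson varieties and Poisson Ore extensions*, arXiv:1601.00047.
* [KKOP] M. Kashiwara, M. Kim, S.-j. Oh and E. Park, *Braid symmetries on bosonic extensions*, arXiv:2408.07312.
* [Ku] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
* [Li] J.-R. Li, *Quantum Grassmannians and quantum Grothendieck rings in type A*, arXiv:2611.41429.
* [LM] J.-H. Lu and M. Matviichuk, *Deformations of $\mathbb T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions*, arXiv:2503.05644.
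* [LS] S. Levendorskii and Y. Soibelman, *Algebras of functions on compact quantum groups, Schubert cells and quantum tori*, Comm. Math. Phys. 139 (1991), 141–170.
* [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
* [Mi] Y. Mi, *Quantization of Poisson-CGL extensions*, arXiv:1808.09854.
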